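\documentclass[11pt,leqno]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[An elementary proof of rigidity for collapsed translators]{An elementary proof of rigidity\\ for collapsed translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Impera, M{\o}ller and Rimoldi which characterizes the grim reaper cylinder among finite entropy translators in $\R^3$ confined to a slab and a halfspace. Weighted potential theory is replaced by the first and second derivative tests at a minimum point of one explicit function, followed by the strong maximum principle. The argument needs only properness in place of finite entropy, and it gives the sharp width bound for every slope of the halfspace.
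\end{abstract}

\maketitle

\section{Introduction}

Translating solitons model the Type II singularities of mean convex mean curvature flow \cite{HS99}. Those which lie between two parallel vertical planes are called collapsed, and the simplest non-flat one is the grim reaper cylinder
\[
\Gamma\times\R=\{(x_1,x_2,-\log\cos x_1):\ |x_1|<\pi/2,\ x_2\in\R\}.
\]
We use the same name for its translates.

Throughout, a \emph{translator} is a smooth immersion $x:\Sigma^2\to\R^3$ of a connected surface without boundary, complete in the induced metric, whose mean curvature vector $\mathbf H=\Delta x$ satisfies
\begin{equation}\label{Eq_Transl}
\mathbf H=e_3^\perp .
\end{equation}
This equation is invariant under translations and under rotations about the $x_3$-axis. We always choose coordinates in which a given vertical slab of width $\lambda\pi$ is
\[
S_\lambda\doteq\{|x_1|\le\lambda\pi/2\}.
\]

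Our purpose is to give a simpler proof of the following result of D.~Impera, N.~M.~M{\o}ller and M.~Rimoldi.

\begin{theorem}[{\cite[Theorem 1.2]{IMR}}]\label{Thm_IMR}
Fix $\lambda\ge1$ and $\alpha,c\in\R$ with $\alpha^2\ge\lambda^2-1$. Suppose that a translator $\Sigma$ of finite entropy lies in
\[
S_\lambda\cap\Big\{\Big(1-\frac{\lambda^2}{2}\Big)x_3+\alpha x_2\ge c\Big\}.
\]
Then $\lambda=1$, $\alpha=0$, and $\Sigma$ is a grim reaper cylinder.
\end{theorem}

Translators of finite entropy are properly immersed, and this is the only consequence of the entropy bound that we need. What we actually prove is the following stronger statement.

\begin{theorem}\label{Thm_Proper}
Let $\lambda>0$ and let $v=(0,v_2,v_3)$ be a unit vector. Let $\Sigma\subseteq S_\lambda$ be a properly immersed translator on which $\langle x,v\rangle$ is bounded from below. Then:
\begin{itemize}
\item[(a)] $\lambda v_3\ge1$;
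\item[(b)] if $\lambda=1$, then $v=e_3$ and $\Sigma$ is a grim reaper cylinder.
\end{itemize}
\end{theorem}

\begin{remark}
Besides \cite{IMR}, the closest earlier work is that of M{\o}ller, A.~Savas-Halilaj and K.~Smoczyk \cite{MSS}, which treats all dimensions and, under an angle condition, all codimensions. Their Theorem~A contains the case $v=e_3$ of (a). Their Theorem~B gives rigidity at width $\pi$ under the hypothesis that $e^{x_3}\cos x_1$ attains a local minimum on $\Sigma$. The main point of our proof is that, for surfaces in $\R^3$, a lower bound on $x_3$ forces this function to attain its infimum. As far as we know, (b) has not been proved before under properness alone.

For properly embedded translators, D.~Hoffman, F.~Mart\'in and B.~White \cite[Theorem 1.4]{HMW} had excluded widths below $\pi$ by a barrier argument, assuming a height bound on just one slice. For embedded collapsed translators of finite genus and finite entropy, further classification results follow from the structure theory of E.~S.~Gama, Mart\'in and M{\o}ller \cite{GMM22,GMM25,GMM26}. None of these results is used below.
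\end{remark}

Let us compare the two proofs of Theorem \ref{Thm_IMR}. Both start from the discovery, made in \cite{IMR}, that $w=e^{x_3}\cos x_1$ is superharmonic for $L=\Delta-\langle\nabla x_3,\nabla\,\cdot\,\rangle$ on any translator in $S_1$, and from a tilted version of this fact. In \cite{IMR} one then passes from finite entropy to quadratic area growth, from there to parabolicity by Grigor'yan's criterion, and from there to weighted parabolicity, which makes $w$ constant. A case analysis in $(\lambda,\alpha)$ follows, and the range $\lambda>\sqrt2$ is treated separately with the Omori--Yau principle.

We simply minimize $w+\eps\log r$ on $\Sigma$, where $r$ is the distance to the $x_1$-axis. For the tilted $w$, the second derivative test gives (a), for all widths and slopes at once. At the critical width, the first derivative test determines the normal of $\Sigma$ at the minimum point, and the second derivative test then shows that $r\le5$ there for all small $\eps$. Thus $w$ attains its infimum, and so it is constant.

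Adding a small multiple of an exhaustion function is the classical device behind maximum principles at infinity, see \cite{PRS}. The choice of a logarithm is suggested by the halfspace theorem for minimal surfaces \cite{HM90,CKMR}. The first order condition was used to control the normal of a translator by F.~Chini and M{\o}ller \cite{CM19}.

\medskip

Section \ref{Sec_Examples} shows that Theorem \ref{Thm_Proper} is sharp, Section \ref{Sec_Prelim} recalls some standard facts, and both theorems are proved in Section \ref{Sec_Rigidity}.

\section{Examples}\label{Sec_Examples}

\begin{enumerate}
\item If $\lambda v_3=1$, the tilted grim reaper cylinder
\[
\{\langle x,v\rangle=-\lambda\log\cos(x_1/\lambda),\ |x_1|<\lambda\pi/2\}
\]
is a translator in $S_\lambda\cap\{\langle x,v\rangle\ge0\}$. So equality in Theorem \ref{Thm_Proper}(a) occurs for every $v$ with $v_3>0$.
\item For each $\lambda>1$, the slab $S_\lambda$ contains a $\Delta$-wing \cite{BLT20,HIMW}, on which $x_3$ is bounded from below. So (b) does not extend to wider slabs.
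\item The plane $\{x_1=0\}$ lies in every $S_\lambda$. So the lower bound on $\langle x,v\rangle$ cannot be dropped.
\end{enumerate}

\section{Some standard material}\label{Sec_Prelim}

\subsection{Drift Laplacians on translators}
We write $\nabla$ and $\Delta$ for the gradient and Laplacian of $\Sigma$, $D$ for the derivative in $\R^3$, and $\nu=(\nu_1,\nu_2,\nu_3)$ for a local unit normal, whose sign will never matter. Since $\nabla x_i=e_i^\top$, we have, using \eqref{Eq_Transl},
\begin{equation}\label{Eq_Coord}
\langle\nabla x_i,\nabla x_j\rangle=\delta_{ij}-\nu_i\nu_j,
\qquad
\Delta x_i+\langle\nabla x_3,\nabla x_i\rangle=\delta_{i3}.
\end{equation}
Let $L=\Delta+\langle Z,\nabla\,\cdot\,\rangle$, with $Z$ a smooth vector field on $\Sigma$, and let $u\in C^2(\Sigma)$. At a minimum point of $u$ one has $\nabla u=0$ and $Lu\ge0$. Hopf's strong maximum principle \cite[Theorem 3.5]{GT} says that if $Lu\le0$ on $\Sigma$ and $u$ attains its infimum, then $u$ is constant.

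\subsection{Entropy and properness}
The entropy of $\Sigma$ is the supremum, over $x_0\in\R^3$ and $t>0$, of $(4\pi t)^{-1}\int_\Sigma e^{-|x-x_0|^2/4t}$. The next fact is well known. It is noted in \cite{C20} and also used in \cite{IMR}. We recall the usual argument only for completeness.

\begin{lemma}\label{Lem_Proper}
A translator of finite entropy is properly immersed.
\end{lemma}

\begin{proof}
Let $A(s)$ be the area of the intrinsic ball of radius $s$ about $p\in\Sigma$. As $|\mathbf H|\le1$, the field $Y=(x-x(p))^\top$ satisfies $|Y|\le s$ and $\operatorname{div}Y=2+\langle x-x(p),\mathbf H\rangle\ge2-s$ on this ball. Hence $(2-s)A(s)\le sA'(s)$ for almost every $s$, so $e^sA(s)/s^2$ is nondecreasing and $A(1)\ge\pi/e$. If some set $\{|x|\le R\}\subseteq\Sigma$ were noncompact, by completeness it would contain the centers of infinitely many disjoint intrinsic unit balls. These all lie in $\{|x|\le R+1\}$, which would give $\int_\Sigma e^{-|x|^2/4}=\infty$.
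\end{proof}

\section{Rigidity in slabs}\label{Sec_Rigidity}

\begin{proof}[Proof of Theorem \ref{Thm_Proper}]
Put $h\doteq\langle x,v\rangle$ and $r\doteq\sqrt{x_2^2+x_3^2}$. Translating $\Sigma$ along $v$, which preserves the slab, we arrange that
\[
\inf_\Sigma h=\tfrac12 .
\]
In particular $r\ge\frac12$ on $\Sigma$. For $0<\mu\le1/\lambda$ define
\[
w\doteq e^{\mu h}\cos(\mu x_1)\ge0,\qquad m\doteq\inf_\Sigma w,\qquad
L\doteq\Delta+\langle\nabla x_3-2\mu\nabla h,\nabla\,\cdot\,\rangle .
\]
By \eqref{Eq_Coord},
\begin{equation}\label{Eq_Lx}
Lx_i=\delta_{i3}-2\mu\langle\nabla h,\nabla x_i\rangle,\qquad Lh=v_3-2\mu|\nabla h|^2 .
\end{equation}
Moreover $|\nabla h|^2+|\nabla x_1|^2=2-\langle v,\nu\rangle^2-\nu_1^2\ge1$, because $v$ and $e_1$ are orthonormal. The chain rule therefore gives
\begin{equation}\label{Eq_Lw}
\begin{split}
Lw&=\mu w\big(Lh+\mu|\nabla h|^2-\mu|\nabla x_1|^2\big)
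-\mu e^{\mu h}\sin(\mu x_1)\big(Lx_1+2\mu\langle\nabla h,\nabla x_1\rangle\big)\\
&=\mu w\big(v_3-\mu|\nabla h|^2-\mu|\nabla x_1|^2\big)\ \le\ \mu(v_3-\mu)\,w .
\end{split}
\end{equation}

Since $\Sigma$ is proper and $x_1$ is bounded, the sublevel sets of $r$ in $\Sigma$ are compact. So for each $\eps>0$ the function
\[
F_\eps\doteq w+\eps\log r
\]
attains its minimum over $\Sigma$ at some point $p_\eps$. For every $p\in\Sigma$, the inequality $F_\eps(p_\eps)\le F_\eps(p)$ yields $w(p_\eps)\le w(p)+\eps\log(2r(p))$. Hence
\begin{equation}\label{Eq_Limit}
w(p_\eps)\to m\qquad\text{as }\eps\to0 .
\end{equation}
Also $LF_\eps(p_\eps)\ge0$, so by \eqref{Eq_Lw},
\begin{equation}\label{Eq_Test}
0\le\mu(v_3-\mu)\,w+\eps\,L\log r\qquad\text{at }p_\eps .
\end{equation}

\smallskip
\noindent\textbf{Part (a).} Take $\mu<1/\lambda$, so that $m\ge\cos(\mu\lambda\pi/2)>0$. The function $L\log r$ is bounded on $\Sigma$, because the $Lx_i$ are bounded by \eqref{Eq_Lx}, and $D\log r$ and $D^2\log r$ are bounded on $\{r\ge\frac12\}$. Letting $\eps\to0$ in \eqref{Eq_Test} we get $v_3\ge\mu$. Now let $\mu\to1/\lambda$.

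\medskip
\noindent\textbf{Part (b).} Let $\lambda=1$. By (a), $v=e_3$ and $h=x_3$. Take $\mu=1$. Then $Lw\le0$ on $\Sigma$ by \eqref{Eq_Lw}, and $L\log r\ge0$ at $p_\eps$ by \eqref{Eq_Test}. We claim that $r(p_\eps)\le5$ for all small $\eps$.

By \eqref{Eq_Coord} and \eqref{Eq_Lx}, $Lx_2=2\nu_2\nu_3$ and $Lx_3=2\nu_3^2-1$. Since $|\nabla r|^2=1-(x_2\nu_2+x_3\nu_3)^2/r^2$, we obtain
\begin{equation}\label{Eq_Llog}
\begin{split}
r^2L\log r&=x_2Lx_2+x_3Lx_3+|\nabla x_2|^2+|\nabla x_3|^2-2|\nabla r|^2\\
&=-x_3+(2x_3-1)\nu_3^2+2x_2\nu_2\nu_3-\nu_2^2+\frac{2(x_2\nu_2+x_3\nu_3)^2}{r^2}.
\end{split}
\end{equation}
At $p_\eps$ the ambient gradient
\[
DF_\eps=\Big(-e^{x_3}\sin x_1,\ \frac{\eps x_2}{r^2},\ e^{x_3}\cos x_1+\frac{\eps x_3}{r^2}\Big)
\]
is normal to $\Sigma$. Its length is at least $e^{x_3}>1$, as $\cos x_1\ge0$ and $x_3\ge\frac12$. Thus $\nu=\pm DF_\eps/|DF_\eps|$ at $p_\eps$, and for small $\eps$ we have there
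\[
|x_2\nu_2|\le\eps,\qquad |\nu_3|\le(w+2\eps)\,e^{-x_3}\le\sqrt3\,e^{-x_3}.
\]
The last step uses \eqref{Eq_Limit} and $m\le\inf_\Sigma e^{x_3}=\sqrt e<\sqrt3$. Applying $te^{-t}\le1/e$ with $t=2x_3-1\ge0$ and with $t=x_3$, we find
\[
(2x_3-1)\nu_3^2\le\frac3{e^2}<0.41,\qquad |x_2\nu_2+x_3\nu_3|\le\eps+\frac{\sqrt3}{e}<1 .
\]
Inserting these bounds in \eqref{Eq_Llog} gives
\[
0\le-0.5+0.41+2\eps+\frac{2}{r(p_\eps)^2}.
\]
If also $\eps\le0.005$, this means $r(p_\eps)\le5$, as claimed.

The set $\{r\le5\}\subseteq\Sigma$ is compact, so by \eqref{Eq_Limit} the function $w$ attains its infimum. By the strong maximum principle, $e^{x_3}\cos x_1\equiv m$ on $\Sigma$. Hence $\Sigma$ is mapped into one of the planes $\{x_1=\pm\pi/2\}$ if $m=0$, and into the grim reaper cylinder $\{x_3=\log m-\log\cos x_1\}$ if $m>0$. In both cases the map is a proper local diffeomorphism into a simply connected surface, hence a diffeomorphism onto it. The planes are excluded because $x_3\ge\frac12$ on $\Sigma$.
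\end{proof}

\begin{remark}
We do not claim that $\log r$ is $L$-superharmonic outside a compact set. Indeed, \eqref{Eq_Llog} is positive at any point of large height where the tangent plane is horizontal. The formula is needed only at $p_\eps$, where $\Sigma$ is tangent to a level set of $F_\eps$ and $\nu_3$ is therefore exponentially small in the height. This is why no control on the area of $\Sigma$ is required.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm_IMR}]
By Lemma \ref{Lem_Proper}, $\Sigma$ is proper. Put $\beta\doteq1-\lambda^2/2\le\frac12$. If $\beta=0$ then $\alpha^2\ge1$, so the unit vector $v\doteq(0,\alpha,\beta)/\sqrt{\alpha^2+\beta^2}$ is always defined. Theorem \ref{Thm_Proper}(a) gives $\lambda\beta\ge\sqrt{\alpha^2+\beta^2}$. Consequently $0<\beta\le\frac12$ and
\[
0\le\lambda^2-1\le\alpha^2\le(\lambda^2-1)\beta^2\le\tfrac14(\lambda^2-1).
\]
This forces $\lambda=1$ and $\alpha=0$, and $\Sigma$ is a grim reaper cylinder by Theorem \ref{Thm_Proper}(b).
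\end{proof}

\end{document}
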